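\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tp}{\operatorname{top}}

\title{Twisted Quasi-Invariants and Discrete Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13A50, 33D52, 81R12}

\begin{document}

\begin{abstract}
The modules of twisted quasi-invariants of the symmetric group are known to have flat $q$-deformations when no two twisting exponents differ by a nonzero integer. For other exponents the modules need not be free, and flatness was conjectured by Braverman, Etingof and Finkelberg. We prove this conjecture. More precisely, we construct an isomorphism between twisted quasi-invariants and their $q$-deformations that preserves the Newton polytope of every element. It is obtained by replacing the integrals in Felder--Veselov's formula for the Baker--Akhiezer function with discrete integrals. We also give a formula for the Hilbert series, valid for all exponents.
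\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Fix integers $n\ge2$ and $m\ge1$. Let $W=\mathfrak S_n$ permute the variables $X_1,\dots,X_n$, and let $s_{ij}\in W$ be the transposition of $i$ and $j$. A polynomial $F$ is an \emph{$m$-quasi-invariant} if $F-s_{ij}F$ is divisible by $(X_i-X_j)^{2m+1}$ for all $i<j$. These polynomials form a ring $Q_m$, which first appeared in the work of Chalykh and Veselov on Calogero--Moser systems~\cite{CV}. It is a free module over the ring of symmetric polynomials~\cite{EG,BEG}, as conjectured in~\cite{FeV}. Felder and Veselov computed its Hilbert series~\cite{FV03}. The generators that lie in the standard representation are given by the integrals
\begin{equation}\label{eq:bm}
\int_{X_i}^{X_j}T^k\prod_{p=1}^n(T-X_p)^m\,dT,\qquad 0\le k\le n-2;
\end{equation}
see~\cite{FV03,BM}.

The multiple factor $(X_i-X_j)^{2m+1}$ can be separated into simple factors in two ways. The additive way leads to the Catalan arrangement, which consists of the hyperplanes $X_i-X_j=k$ with $|k|\le m$. Suyama and Yoshinaga~\cite{SY} found that the integrals~\eqref{eq:bm} follow this deformation: when powers are replaced by falling powers and integrals by discrete integrals, one obtains a basis of the logarithmic vector fields. Other root systems are treated in~\cite{AEFY,Kaw,Suy}.

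The multiplicative way replaces the factor by $\prod_{k=-m}^m(X_i-q^kX_j)$. The resulting $q$-deformed quasi-invariants were introduced by Chalykh~\cite{Ch} in connection with Macdonald polynomials. Braverman, Etingof and Finkelberg~\cite{BEF} used cyclotomic double affine Hecke algebras to show that this deformation is flat, that is, it leaves the Hilbert series unchanged, for all but countably many $q$. Flatness can fail at roots of unity~\cite{Wang}. This paper concerns the twisted version of the problem, which was also introduced in~\cite{BEF}.

\subsection{Deformations of twisted quasi-invariants}

Put $X_i=e^{x_i}$ and $q=e^{\hbar}$. For $\nu\in\C^n$ and $z\in\C$ we write $X^\nu=e^{\nu_1x_1+\dots+\nu_nx_n}$ and $q^z=e^{\hbar z}$. An entire function $G(x)$ is called \emph{quasi-invariant} if
\begin{equation}\label{eq:qi}
G-s_{ij}G\ \text{ is divisible by }\ \prod_{k=-m}^m(x_i-x_j-k\hbar)\qquad\text{for all } i<j.
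\end{equation}
For $a\in\C^n$, let $L_{m,\hbar}(a)$ be the space of Laurent polynomials $F(X)$ such that $X^aF$ is quasi-invariant. Let $Q_{m,\hbar}(a)$ be the subspace of polynomials. Then $Q_m(a):=Q_{m,0}(a)$ is the module of \emph{twisted quasi-invariants}, and $Q_{m,\hbar}(a)$ is its $q$-deformation. Both are graded modules over the symmetric polynomials, and $Q_m(0)=Q_m$.

Braverman, Etingof and Finkelberg proved that $Q_m(a)$ is free, and that $Q_{m,\hbar}(a)$ is a flat deformation of it, under the hypothesis
\begin{equation}\label{eq:BEF}
a_i-a_j\notin\Z\setminus\{0\}\qquad\text{for all }i,j.
\end{equation}
Without this hypothesis freeness can fail (see Example~\ref{ex:nonfree}). They conjectured that the deformation is nevertheless flat for every $a$. The problem was posed again by Ren and Xu~\cite[Section~4]{RX}, who computed the Hilbert series of $Q_m(a)$ for $n=2$. To our knowledge the conjecture has remained open.

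We prove the conjecture in a stronger form. Call $\hbar$ \emph{admissible for $a$} if either $\hbar=0$, or
\[
q^z\neq1\qquad\text{for all nonzero } z\in a_i-a_j+\Z\ \text{ and all } 1\le i,j\le n.
\]
This excludes only countably many $\hbar$. For $a\in\Z^n$ it says that $q$ is not a root of unity. For every admissible $\hbar$ we construct a linear isomorphism
\[
\Theta_\hbar\colon L_{m,0}(a)\longrightarrow L_{m,\hbar}(a)
\]
such that $F$ and $\Theta_\hbar F$ always have the same Newton polytope (Theorem~\ref{thm:main}). In particular, $\Theta_\hbar$ preserves degrees and identifies $Q_m(a)$ with $Q_{m,\hbar}(a)$.

The use of discrete integrals in the construction follows~\cite{SY}. We start from an iterated integral of Felder and Veselov~\cite{FV09}, which we recall in Section~\ref{sec:fv}. In Section~\ref{sec:discrete} we make the replacement
\[
\oint\frac{f\,dT}{(T-X_j)^{m+1}}\quad\rightsquigarrow\quad
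\oint\frac{f\,dT}{(T-q^{-m/2}X_j)(T-q^{1-m/2}X_j)\cdots(T-q^{m/2}X_j)}
\]
in each integration. The right-hand side is a finite sum over a geometric progression. The result is the Baker--Akhiezer function $\psi(x;\lambda)$ of~\cite{ES,Ch}. Its properties are known from~\cite{Ch}, and we include proofs that cover $\hbar=0$ and $\hbar\ne0$ together.

The new results are in Section~\ref{sec:main}. The argument of~\cite{SY} ends with a freeness criterion, and no such criterion applies here. Instead we show that the $\lambda$-derivatives of $\psi$ produce all twisted quasi-invariants, and we find all linear relations among these derivatives. The relations come from the hyperplanes of the Catalan arrangement in the space of $\lambda$, and they do not involve $\hbar$. This gives $\Theta_\hbar$, as well as a formula for the Hilbert series (Theorem~\ref{thm:hilb}).

\section{Felder--Veselov's expression}\label{sec:fv}

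From now on we assume that $\hbar=0$ or that $q$ is not a root of unity. We write $\partial_i=\partial/\partial x_i$ and $\partial=(\partial_1,\dots,\partial_n)$.

For a coset $\Lambda$ of $\Z^n$ in $\C^n$, let $E(\Lambda)$ be the space of finite sums
\[
G=\sum_{\nu\in\Lambda}p_\nu(x)X^\nu,\qquad p_\nu\in\C[x_1,\dots,x_n].
\]
The $\nu$ with $p_\nu\ne0$ are the \emph{exponents} of $G$. We say that $G$ is \emph{pure} if all $p_\nu$ are constants. Let $\cQ_\hbar(\Lambda)$ be the space of pure quasi-invariant elements of $E(\Lambda)$. Thus $\cQ_\hbar(a+\Z^n)=X^aL_{m,\hbar}(a)$.

A \emph{direction} is a vector $\omega\in\R^n$ whose coordinates are linearly independent over $\mathbb Q$. It defines a total order on $\Lambda$, in which $\mu<\nu$ if $\sum_i\omega_i(\nu_i-\mu_i)>0$. The largest exponent of $G\neq0$ is denoted by $\tp_\omega G$. As $\omega$ varies, $\tp_\omega G$ runs through the vertices of the convex hull of the exponents. Define $\rho_\omega\in\Z^n$ by
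\[
(\rho_\omega)_i=m\cdot\#\{j\mid\omega_j<\omega_i\},
\]
and let $\Pi\subset\R_{\ge0}^n$ be the convex hull of all $\rho_\omega$. The largest lattice point of $\Pi$ in the direction $\omega$ is $\rho_\omega$.

Up to normalization, the expression of~\cite{FV09} is the following recursion. Put $\psi^{(1)}=X_1^{\lambda_1}$ and
\begin{multline}\label{eq:fv}
\psi^{(n)}(x;\lambda)=\varepsilon_n\,(X_1\cdots X_n)^{\lambda_n}\prod_{i<j}(X_i-X_j)^{2m+1}\\
\times\oint_{x_1}\!\cdots\oint_{x_{n-1}}
\frac{\psi^{(n-1)}(t;\lambda')\prod_{i<j}(T_i-T_j)}{\prod_{j=1}^{n-1}\prod_{i=1}^n(T_j-X_i)^{m+1}}\,dT_1\cdots dT_{n-1}.
\end{multline}
Here $T_j=e^{t_j}$, the symbol $\oint_{x_j}$ denotes the residue at $t_j=x_j$, and
\[
\lambda'_j=\lambda_j-\lambda_n+m\quad(j<n),\qquad \varepsilon_n=(-1)^{(m+1)\binom{n-1}2}.
\]

\begin{Example}
For $n=2$ and $m=1$ the residue is
\[
\psi^{(2)}=X^\lambda\big((\lambda_1-\lambda_2-1)X_1+(\lambda_2-\lambda_1-1)X_2\big).
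\]
It takes the same value $-2X_1X_2$ at $\lambda=(1,0)$ and at $\lambda=(0,1)$. Coincidences of this kind will account for all relations.
\end{Example}

We will also need the operators of which $\psi$ is an eigenfunction. For $\hbar\ne0$ and $1\le r\le n$, let
\[
M_r=q^{-m\left(r(n-r)+\binom r2\right)}\sum_{|I|=r}\ \prod_{i\in I,\,j\notin I}\frac{X_i-q^mX_j}{X_i-X_j}\ \tau_I,
\qquad \chi_r(\lambda)=\sum_{|I|=r}\prod_{i\in I}q^{\lambda_i},
\]
where $\tau_I$ adds $\hbar$ to $x_i$ for each $i\in I$. Up to constants these are Macdonald's operators with parameters $(q,q^{-m})$, and they commute with each other~\cite[Chapter~VI]{Mac}. For $\hbar=0$ we use a single operator. With $\kappa=m(n-1)/2$, let
\[
M_1=\sum_i\partial_i^2-m\sum_{i<j}\frac{X_i+X_j}{X_i-X_j}(\partial_i-\partial_j)+\sum_{i=0}^{n-1}(mi-\kappa)^2,
\qquad \chi_1(\lambda)=\sum_i(\lambda_i+\kappa)^2.
\]

In both cases the operators commute with $W$, and the map $\chi=(\chi_r)_r$ is $W$-invariant. The following three properties are immediate from the formulas. ``Very general'' means outside a countable union of proper analytic subsets.
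\begin{itemize}
\item[(i)] The restriction of $\chi$ to any coset of $\Z^n$ has finite fibers.
\item[(ii)] For very general $\lambda$, the map $\chi$ is injective on $\lambda+\Z^n$.
\item[(iii)] Let $k\in\Z$, and let $\lambda$ be very general on the hyperplane $\lambda_i-\lambda_j=k$. Then $\lambda$ and $s_{ij}\lambda$ are the only points of $\lambda+\Z^n$ at which $\chi$ equals $\chi(\lambda)$.
\end{itemize}

The $M_r$ act on quotients of elements of $E(\Lambda)$ by products of factors $X_i-q^kX_j$. Given a direction, we expand such a quotient as a series with decreasing exponents. We call $G\in E(\Lambda)$ a \emph{$\xi$-vector} if, for each $r$, it is killed by a power of $M_r-\xi_r$.

\begin{Proposition}[cf.~\cite{Ch}]\label{prop:op}
Let $\omega$ be a direction.
\begin{itemize}
\item[(1)] If $G\ne0$ is a $\xi$-vector, then $\tp_\omega G=\lambda+\rho_\omega$ for some $\lambda\in\Lambda$ with $\chi(\lambda)=\xi$.
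\item[(2)] The $M_r$ preserve $\cQ_\hbar(\Lambda)$. Every $G\in\cQ_\hbar(\Lambda)$ is a sum of $\xi$-vectors in $\cQ_\hbar(\Lambda)$, for various $\xi$, whose exponents lie in the convex hull of the exponents of $G$.
\end{itemize}
\end{Proposition}

\begin{proof}
We first check that, for every polynomial $p(x)$,
\begin{equation}\label{eq:tri}
M_r\big(p\,X^{\lambda+\rho_\omega}\big)=\big(\chi_r(\lambda+\partial)p\big)X^{\lambda+\rho_\omega}+\text{lower terms}.
\end{equation}
Let $\hbar\ne0$. The top term of $(X_i-q^mX_j)/(X_i-X_j)$ is $1$ if $\omega_i>\omega_j$, and it is $q^m$ otherwise. For each $I$, these terms and the action of $\tau_I$ on $X^{\rho_\omega}$ together cancel the constant in front of $M_r$. For $\hbar=0$, use that the $i$-th coordinate of $m\sum_{\omega_k>\omega_l}(e_k-e_l)$ is $2(\rho_\omega)_i-2\kappa$, where $e_1,\dots,e_n$ is the standard basis. This proves~\eqref{eq:tri}. If $\chi_r(\lambda)\ne\xi_r$, then $\chi_r(\lambda+\partial)-\xi_r$ is invertible on polynomials, so (1) follows.

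Let $G\in\cQ_\hbar(a+\Z^n)$. Then $M_rG$ is $X^a$ times a rational function of $X$. Away from the coordinate hyperplanes, this function has at most simple poles, along $X_i=X_j$. Fix $i<j$, and put $u=x_i-x_j$ and $G_\pm=\frac12(G\pm s_{ij}G)$. The function $M_rG_+$ is even in $u$, so it has no pole on $u=0$. It remains to show that $M_rG_-$ is regular on $u=0$ and divisible by $\prod_{k=-m}^m(u-k\hbar)$.

Let $\hbar\ne0$. A coefficient of $M_r$ has a pole on $u=0$ only when $I$ contains exactly one of $i,j$, and then $\tau_IG_-$ vanishes on $u=0$. So $M_rG_-$ is regular there. Since it is odd in $u$, it vanishes there. On $u=k\hbar$ with $0<|k|\le m$, the function $\tau_IG_-$ vanishes unless $|k|=m$ and $\tau_I$ moves $u$ to $\pm(m+1)\hbar$. In that case the coefficient of $\tau_I$ vanishes.

Let $\hbar=0$. Then $G_-=O(u^{2m+1})$, and the part $2\partial_u^2-4mu^{-1}\partial_u$ of $M_1$ kills $u^{2m+1}$. Hence $M_1G_-=O(u^{2m})$. This function is odd in $u$, so it is $O(u^{2m+1})$.

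Thus $M_r$ preserves $\cQ_\hbar(\Lambda)$. By~\eqref{eq:tri} it does not increase the top exponent in any direction. So the elements of $\cQ_\hbar(\Lambda)$ with exponents in a given polytope form a finite-dimensional invariant subspace. Decomposing this subspace into joint generalized eigenspaces proves (2).
\end{proof}

\section{Discrete integrals}\label{sec:discrete}

Let $K=\{-\frac m2,-\frac m2+1,\dots,\frac m2\}$. As a discrete analogue of $(T-X)^{m+1}$ we take
\[
(T-X)^{\langle m+1\rangle}=\prod_{k\in K}(T-q^kX).
\]
Let $T=e^t$ and $X=e^x$, and let $f(t)$ be holomorphic near the \emph{nodes} $x+k\hbar$, $k\in K$. For $\hbar\ne0$ we define the \emph{discrete integral} by
\begin{equation}\label{eq:disc}
\oint_x\frac{f(t)\,dT}{(T-X)^{\langle m+1\rangle}}
=\sum_{k\in K}\frac{f(x+k\hbar)}{X^m\prod_{k'\in K\setminus\{k\}}(q^k-q^{k'})}.
\end{equation}
This is the sum of the residues at the nodes. For small $\hbar$ it is an integral over a fixed circle around $x$. It therefore extends holomorphically to $\hbar=0$, where it becomes the residue used in~\eqref{eq:fv}.

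Put $[z]=\sinh(\hbar z/2)/\sinh(\hbar/2)$, with $[z]=z$ when $\hbar=0$.

\begin{Example}
For every $z\in\C$ we have
\begin{equation}\label{eq:mono}
\oint_x\frac{T^z\,dT}{(T-X)^{\langle m+1\rangle}}=X^{z-m}\prod_{k=1}^m\frac{[z-k+1]}{[k]}.
\end{equation}
To see this for $\hbar\ne0$, multiply both sides by $q^{mz/2}X^{m-z}$. They become polynomials in $q^z$ of degree at most $m$. Both sides of~\eqref{eq:mono} vanish for $z=0,\dots,m-1$, and both equal $1$ for $z=m$.
\end{Example}

Let $\Delta_m(X)=\prod_{i<j}\prod_{k=-m}^m(X_i-q^kX_j)$. This polynomial is antisymmetric, and $\Delta_0$ is the Vandermonde product. The discrete analogue of~\eqref{eq:fv} is given by $\psi^{(1)}=X_1^{\lambda_1}$ and
\begin{equation}\label{eq:psi}
\psi^{(n)}(x;\lambda)=\varepsilon_n(X_1\cdots X_n)^{\lambda_n}\Delta_m(X)
\oint_{x_1}\!\cdots\oint_{x_{n-1}}
\frac{\psi^{(n-1)}(t;\lambda')\,\Delta_0(T)\,dT_1\cdots dT_{n-1}}{\prod_{j=1}^{n-1}\prod_{i=1}^n(T_j-X_i)^{\langle m+1\rangle}}.
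\end{equation}
We write $\psi=\psi^{(n)}$. Recursions of this shape also occur in Okounkov's $q$-integral formula for Macdonald polynomials~\cite{Ok}.

\begin{Proposition}\label{prop:psi}
The function $\psi$ is quasi-invariant in $x$, and
\[
\psi(x;\lambda)=\sum_{\nu\in\Pi\cap\Z^n}c_\nu(\lambda)X^{\lambda+\nu}.
\]
The coefficients $c_\nu$ are entire in $\lambda$, and they are jointly holomorphic in $(\lambda,\hbar)$ near $\hbar=0$. For every direction $\omega$,
\begin{equation}\label{eq:vertex}
c_{\rho_\omega}(\lambda)=\prod_{\omega_i>\omega_j}\ \prod_{k=1}^m\frac{[\lambda_i-\lambda_j-k]}{[k]}.
\end{equation}
\end{Proposition}

\begin{proof}
We use induction on $n$, and we first assume $\hbar\ne0$. Let $J$ be the iterated integral in~\eqref{eq:psi}. By~\eqref{eq:disc}, $\psi$ is $X^\lambda$ times a rational function of $X$, whose poles can lie only on $X_i=0$ and on $X_i=q^kX_j$ with $|k|\le m$. We claim that, along each hyperplane $x_i-x_j=k\hbar$ with $i<j$ and $|k|\le m$,
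\begin{equation}\label{eq:claim}
J\ \text{has at most a simple pole, and }J+s_{ij}J\ \text{has no pole.}
\end{equation}
Since $\Delta_m$ is antisymmetric, the claim implies that $\psi\in\cQ_\hbar(\lambda+\Z^n)$.

We work near a general point of the hyperplane, and consider the integration in a single variable. The operation $\oint_{x_l}$ with $l\ne i,j$ creates no pole. Each of $\oint_{x_i}$ and $\oint_{x_j}$ creates at most a simple pole, by~\eqref{eq:disc}. Their sum creates no pole, because it is an integral over fixed small circles around the coalescing nodes. If $j=n$, then only $t_i$ is integrated around $x_i$ or $x_j$, and~\eqref{eq:claim} follows.

Suppose that $j<n$. For $u,v\in\{i,j\}$, let $J_{uv}$ be the integral in which $t_i$ is integrated around $x_u$ and $t_j$ around $x_v$, the other variables being treated as in $J$. Then $J=J_{ij}$ and $s_{ij}J=J_{ji}$. The denominator in~\eqref{eq:psi} is symmetric in $t_i,t_j$. So in $J_{uu}$ we may replace the numerator by its symmetric part, which is
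\[
\tfrac12\Delta_0(T)\,(1-s_{ij})\psi^{(n-1)}(t;\lambda').
\]
By induction this vanishes whenever $t_i$ and $t_j$ are both nodes of $x_u$. Hence $J_{ii}=J_{jj}=0$, and
\[
J=J_{ii}+J_{ij},\qquad J+s_{ij}J=J_{ii}+J_{ij}+J_{ji}+J_{jj}.
\]
In the first sum only the integration in $t_i$ can create a pole. In the second sum no integration does. This proves~\eqref{eq:claim}.

Next we compute the top term in a direction $\omega$. Let $\omega'=(\omega_1,\dots,\omega_{n-1})$, and put
\[
n_j=\#\{i\le n\mid\omega_i<\omega_j\},\qquad n_j'=\#\{i<n\mid\omega_i<\omega_j\}.
\]
In every summand of $J$, the variable $T_j$ is a constant multiple of $X_j$. Modulo lower terms we may therefore make three replacements:
\begin{itemize}
\item $\psi^{(n-1)}$ by $c_{\rho_{\omega'}}(\lambda')T^{\lambda'+\rho_{\omega'}}$;
\item $\Delta_0(T)$ by $\pm\prod_jT_j^{n_j'}$;
\item for $i\ne j$, the factor $(T_j-X_i)^{\langle m+1\rangle}$ by $T_j^{m+1}$ if $\omega_j>\omega_i$, and by $(-X_i)^{m+1}$ otherwise.
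\end{itemize}
The integral then splits into integrals~\eqref{eq:mono} with exponents
\[
z_j=\lambda_j-\lambda_n+m-(m+1)(n_j-n_j'),\qquad j<n.
\]
If $\omega_j>\omega_n$, then $z_j=\lambda_j-\lambda_n-1$, and the coefficient in~\eqref{eq:mono} is $\prod_k[\lambda_j-\lambda_n-k]/[k]$. Otherwise $z_j=\lambda_j-\lambda_n+m$, and the coefficient is $(-1)^m\prod_k[\lambda_n-\lambda_j-k]/[k]$.

The resulting power of $X_j$ in $\psi$, for $j<n$, is
\[
\lambda_n+(2m+1)n_j+(z_j-m)-(m+1)n_j'=\lambda_j+mn_j.
\]
The power of $X_n$ is $\lambda_n+(2m+1)n_n-(m+1)n_n=\lambda_n+mn_n$. As for signs, $\Delta_m$ and $\Delta_0$ together give $(-1)^{n_n}$, the denominators give $\varepsilon_n(-1)^{(m+1)n_n}$, and the integrals give $(-1)^{mn_n}$. Their product is $\varepsilon_n$. So all exponents of $\psi$ are at most $\lambda+\rho_\omega$, and~\eqref{eq:vertex} holds. Since $\omega$ is arbitrary, the exponents lie in $\lambda+\Pi$.

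Finally, each $c_\nu$ is a linear combination of the values of $X^{-\lambda}\psi$ at finitely many fixed general points $x$. These values are entire in $\lambda$, and they are holomorphic in $(\lambda,\hbar)$ near $\hbar=0$. Letting $\hbar\to0$ gives all the assertions for $\hbar=0$.
\end{proof}

The last identity in the next proposition reflects the duality between $x$ and $\lambda$ established in~\cite{Ch}. What matters for us is that its form is independent of $\hbar$.

\begin{Proposition}\label{prop:glue}
We have $M_r\psi=\chi_r(\lambda)\psi$, and $\psi(wx;w\lambda)=\psi(x;\lambda)$ for $w\in W$. Moreover,
\begin{equation}\label{eq:glue}
\psi(x;\lambda)=\psi(x;s_{ij}\lambda)\qquad\text{whenever }\ \lambda_i-\lambda_j\in\{1,\dots,m\}.
\end{equation}
\end{Proposition}

\begin{proof}
By continuity, it is enough to prove the first two identities for very general $\lambda$. Decompose $\psi$ as in Proposition~\ref{prop:op}(2), and let $G$ be a nonzero summand. By Proposition~\ref{prop:op}(1) and (ii), we have $\tp_\omega G=\mu+\rho_\omega$ with $\mu$ independent of $\omega$. The exponents of $G$ lie in $\lambda+\Pi$, so $\mu\le\lambda$ in every direction. Hence $\mu=\lambda$, and $\psi$ is a $\chi(\lambda)$-vector.

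Every nonzero $\chi(\lambda)$-vector in $\cQ_\hbar(\lambda+\Z^n)$ has top exponent $\lambda+\rho_\omega$. So these vectors form a space of dimension at most one, and $\psi$ is an eigenvector. The function $\psi(wx;w\lambda)$ lies in the same space, and it has the same top coefficient by~\eqref{eq:vertex}. This gives the second identity.

Now let $\lambda$ be very general on the hyperplane $\lambda_i-\lambda_j=k$, where $1\le k\le m$. Choose $\omega$ such that $\omega_i>\omega_j$ and no other coordinate lies between these two. Then $s_{ij}\lambda<\lambda$. By~\eqref{eq:vertex}, we have $c_{\rho_\omega}(\lambda)=0$ and $c_{\rho_\omega}(s_{ij}\lambda)\ne0$.

Put $G=\psi(x;s_{ij}\lambda)$. Choose $\gamma\in\C$ so that $s_{ij}\lambda+\rho_\omega$ is not an exponent of $\psi(x;\lambda)-\gamma G$. This difference is a $\chi(\lambda)$-vector, and $\lambda+\rho_\omega$ is not an exponent of it either. By Proposition~\ref{prop:op}(1) and (iii), it is zero. Hence $s_{ij}G=\psi(x;\lambda)=\gamma G$, and so $\gamma=\pm1$.

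Suppose that $\gamma=-1$. Then~\eqref{eq:qi} shows that $G$ is the product of $\prod_{l=-m}^m(X_i-q^lX_j)$ and a pure $s_{ij}$-invariant element. It follows that $\mu=\tp_\omega G$ satisfies $\mu_i-\mu_j\ge2m+1$. But $\mu=s_{ij}\lambda+\rho_\omega$ gives $\mu_i-\mu_j=m-k$, a contradiction. Thus $\gamma=1$, and~\eqref{eq:glue} follows by continuity.
\end{proof}

\section{Main results}\label{sec:main}

In this section we fix $a\in\C^n$ and put $\Lambda=a+\Z^n$ and $E=E(\Lambda)$. We assume that $\hbar$ is admissible for $a$.

\subsection{Flatness of the deformation}

Differentiating~\eqref{eq:psi} with respect to $\lambda$, we define a linear map $\Psi_\hbar\colon E\to E$ by
\begin{equation}\label{eq:Psi}
\Psi_\hbar\big(p(x)X^\lambda\big)=p\Big(\frac{\partial}{\partial\lambda}\Big)\psi(x;\lambda)
=\sum_{\nu\in\Pi\cap\Z^n}\big(c_\nu(\lambda+\partial)p\big)X^{\lambda+\nu}.
\end{equation}
The second equality is the Leibniz rule. By Proposition~\ref{prop:psi}, the image of $\Psi_\hbar$ consists of quasi-invariant functions.

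Define $N_i\colon E\to E$ by $N_i(pX^\lambda)=(\partial_ip)X^\lambda$. An element of $E$ is pure if and only if it is killed by $N_1,\dots,N_n$. By~\eqref{eq:Psi}, each $N_i$ commutes with $\Psi_\hbar$.

Let $\cR\subset E$ be the span of the elements
\begin{equation}\label{eq:rel}
p(x)\big(X^\lambda-X^{s_{ij}\lambda}\big),\qquad\text{where }\lambda\in\Lambda,\quad \lambda_i-\lambda_j\in\{1,\dots,m\},\quad(\partial_i-\partial_j)p=0.
\end{equation}
This subspace is stable under the $N_i$. We put
\[
\cH=\{G\in E/\cR\mid N_1G=\dots=N_nG=0\}.
\]
Neither $\cR$ nor $\cH$ depends on $\hbar$. We need one elementary fact about polynomials.

\begin{Lemma}\label{lem:apolar}
Let $P=\ell_1\cdots\ell_r$ be a product of pairwise nonproportional nonzero linear forms. Then $P(\partial)\colon\C[x]\to\C[x]$ is surjective, and its kernel is $\sum_s\ker\ell_s(\partial)$.
\end{Lemma}

\begin{proof}
The pairing $\langle f,p\rangle=(f(\partial)p)(0)$ between $\C[z]$ and $\C[x]$ is perfect in each degree. Under it, $P(\partial)$ is the transpose of multiplication by $P$, which is injective. The annihilators of $\ker P(\partial)$ and of $\sum_s\ker\ell_s(\partial)$ are the ideals $(P)$ and $\bigcap_s(\ell_s)$, and these ideals are equal.
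\end{proof}

\begin{Theorem}\label{thm:main}
For every $\hbar$ admissible for $a$, the map $X^{-a}\Psi_\hbar$ induces an isomorphism $\cH\to L_{m,\hbar}(a)$. The resulting isomorphism
\[
\Theta_\hbar\colon L_{m,0}(a)\longrightarrow L_{m,\hbar}(a),\qquad X^{-a}\Psi_0G\longmapsto X^{-a}\Psi_\hbar G,
\]
preserves the Newton polytope of every element. It commutes with the permutations that fix $a$.
\end{Theorem}

\begin{proof}
The theorem follows from two statements.
\begin{itemize}
\item[(a)] The kernel of $\Psi_\hbar$ is $\cR$. For $G\notin\cR$ and every direction $\omega$, the exponent $\tp_\omega\Psi_\hbar G$ is independent of $\hbar$.
\item[(b)] The image of $\Psi_\hbar$ contains $\cQ_\hbar(\Lambda)$.
\end{itemize}
Indeed, by (a) the element $\Psi_\hbar G$ is pure exactly when $N_iG\in\cR$ for all $i$. So $\Psi_\hbar$ embeds $\cH$ in $\cQ_\hbar(\Lambda)$, and this embedding is onto by (b). A Newton polytope is determined by its top points in all directions, so $\Theta_\hbar$ preserves Newton polytopes by (a). Equivariance follows from $\psi(wx;w\lambda)=\psi(x;\lambda)$.

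Fix a direction $\omega$. For $\lambda\in\Lambda$, let $P_\lambda(z)$ be the product of the forms $z_i-z_j$ over all pairs with $\omega_i>\omega_j$ and $\lambda_i-\lambda_j\in\{1,\dots,m\}$. Since $\hbar$ is admissible, the factor $[\lambda_i-\lambda_j-k]$ in~\eqref{eq:vertex} vanishes at a point of $\Lambda$ only if $\lambda_i-\lambda_j=k$, and the zero is then simple. Hence
\begin{equation}\label{eq:unit}
c_{\rho_\omega}(\lambda+z)=u(z)P_\lambda(z)\qquad\text{with }u\text{ holomorphic and }u(0)\neq0.
\end{equation}
In particular, $u(\partial)$ is invertible on $\C[x]$.

We prove (a). For $p$ as in~\eqref{eq:rel}, the operator $p(\partial/\partial\lambda)$ involves only derivatives tangent to the hyperplane $\lambda_i-\lambda_j=k$. On this hyperplane $s_{ij}$ acts as the translation by $-k(e_i-e_j)$. Differentiating~\eqref{eq:glue} along the hyperplane therefore gives $\Psi_\hbar(\cR)=0$.

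Call a nonzero $G\in E$ \emph{reduced} if its top term $pX^\lambda$ satisfies $P_\lambda(\partial)p\ne0$. This notion depends on $\omega$ but not on $\hbar$. For reduced $G$, equations~\eqref{eq:Psi} and~\eqref{eq:unit} give
\begin{equation}\label{eq:top}
\Psi_\hbar G\ne0,\qquad \tp_\omega\Psi_\hbar G=\tp_\omega G+\rho_\omega.
\end{equation}

Suppose that $G\neq0$ is not reduced, and let $pX^\lambda$ be its top term. By Lemma~\ref{lem:apolar}, we can write $p=\sum p_{ij}$ with $(\partial_i-\partial_j)p_{ij}=0$, where the sum runs over the pairs occurring in $P_\lambda$. Modulo $\cR$, we may replace each $p_{ij}X^\lambda$ by $p_{ij}X^{s_{ij}\lambda}$. Since $s_{ij}\lambda<\lambda$, this step lowers the top exponent or produces zero. When we repeat it, all exponents stay in the finite set of permutations of the exponents of $G$. So the process stops, and $G$ is congruent modulo $\cR$ to zero or to a reduced element. The process does not involve $\hbar$. Now (a) follows from~\eqref{eq:top}.

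We prove (b). By Proposition~\ref{prop:op}(2), it is enough to show that every $\xi$-vector $G\in E$, pure or not, lies in the image of $\Psi_\hbar$. The set $Z=\{\lambda\in\Lambda\mid\chi(\lambda)=\xi\}$ is finite by (i). Differentiating $M_r\psi=\chi_r(\lambda)\psi$ with respect to $\lambda$, we get
\[
(M_r-\xi_r)\Psi_\hbar(pX^\lambda)=\Psi_\hbar\Big(\big((\chi_r(\lambda+\partial)-\xi_r)p\big)X^\lambda\Big).
\]
For $\lambda\in Z$, the operator $\chi_r(\lambda+\partial)-\xi_r$ lowers the degree of $p$. So $\Psi_\hbar(pX^\lambda)$ is a $\xi$-vector for every $p$.

If $G\ne0$, then by Proposition~\ref{prop:op}(1) its top term is $p'X^{\lambda+\rho_\omega}$ with $\lambda\in Z$. By~\eqref{eq:unit} and Lemma~\ref{lem:apolar}, there is a polynomial $p$ with $c_{\rho_\omega}(\lambda+\partial)p=p'$. Then $G-\Psi_\hbar(pX^\lambda)$ is a $\xi$-vector, and it is either zero or has a smaller top exponent. That exponent again lies in the finite set $Z+\rho_\omega$. After finitely many steps we reach zero, which proves (b).
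\end{proof}

The conjecture of Braverman, Etingof and Finkelberg follows.

\begin{Corollary}\label{cor:BEF}
Let $a\in\C^n$ be arbitrary.
\begin{itemize}
\item[(1)] For every $\hbar$ admissible for $a$, the modules $Q_{m,\hbar}(a)$ and $Q_m(a)$ have the same Hilbert series.
\item[(2)] Every homogeneous $F\in Q_m(a)$ is the value at $\hbar=0$ of a holomorphic family of homogeneous polynomials $F_\hbar\in Q_{m,\hbar}(a)$ of the same degree, defined for all small $\hbar$.
\end{itemize}
\end{Corollary}

\begin{proof}
A Laurent polynomial is a homogeneous polynomial of degree $d$ exactly when its Newton polytope lies in the simplex $\{\nu\in\R^n_{\ge0}\mid\sum_i\nu_i=d\}$. So (1) follows from Theorem~\ref{thm:main}.

For (2), write $F=X^{-a}\Psi_0G$ and put $F_\hbar=X^{-a}\Psi_\hbar G$. By Proposition~\ref{prop:psi}, this family is holomorphic near $\hbar=0$. It has the required properties for admissible $\hbar$, and hence for all small $\hbar$ by continuity.
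\end{proof}

The following example shows that the corollary applies to modules that are not free.

\begin{Example}\label{ex:nonfree}
Let $n=3$ and $a=(1,0,0)$. Then $X_1Q_m(a)$ is the kernel of the restriction of $Q_m$ to $X_1=0$. By~\cite{FV03,BM}, the module $Q_m$ is generated by $1$, the integrals~\eqref{eq:bm}, and $\prod_{i<j}(X_i-X_j)^{2m+1}$. Its Hilbert series is
\[
\frac{1+2v^{3m+1}+2v^{3m+2}+v^{6m+3}}{(1-v)(1-v^2)(1-v^3)}.
\]
Put $\sigma_1=X_2+X_3$ and $\sigma_2=X_2X_3$, and let
\[
A_j=(X_3-X_2)^{-2m-1}\int_{X_2}^{X_3}T^j(T-X_2)^m(T-X_3)^m\,dT.
\]
This is an element of $\C[\sigma_1,\sigma_2]$ of degree $j$, and $A_0\neq0$. The image of the restriction is the direct sum of $\C[\sigma_1,\sigma_2]$ and $(X_2-X_3)^{2m+1}$ times the ideal $(A_m,A_{m+1},\sigma_2^{2m+1})$.

Integration by parts gives
\[
(j+2m+2)A_{j+1}=(j+m+1)\sigma_1A_j-j\sigma_2A_{j-1}.
\]
Hence $A_m$ and $A_{m+1}$ have no common zero other than the origin. They form a regular sequence, so the ideal they generate contains all elements of degree greater than $2m-2$. In particular it contains $\sigma_2^{2m+1}$. It follows that the Hilbert series of $Q_m(a)$ is
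\[
\frac{v^2+v^{3m}+v^{3m+1}+v^{3m+3}+v^{3m+4}+v^{4m+1}-v^{4m+4}+v^{6m+2}}{(1-v)(1-v^2)(1-v^3)}.
\]
For $m\ge2$ the numerator has a negative coefficient, so $Q_m(a)$ is not free. By Corollary~\ref{cor:BEF}, the module $Q_{m,\hbar}(a)$ has this same series whenever $q$ is not a root of unity.
\end{Example}

\begin{Remark}
For $\hbar\ne0$, the space $Q_{m,\hbar}(a)$ depends only on $q$ and on the numbers $q^{a_i}$. Suppose that $q$ is not a root of unity. Choose $a'$ such that $q^{a_i'}=q^{a_i}$ for all $i$, and such that $a_i'-a_j'\in\Z$ whenever $q^{a_i-a_j}\in q^{\Z}$. Then $\hbar$ is admissible for $a'$. So even if $\hbar$ is not admissible for $a$, the Hilbert series of $Q_{m,\hbar}(a)$ is that of $Q_m(a')$.
\end{Remark}

\subsection{A formula for the Hilbert series}

We now describe the common Hilbert series by passing to the dual of $\cH$. A \emph{class} is a nonempty intersection $O$ of $\Lambda$ with a $W$-orbit. Put
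\[
d(O)=m\binom n2+\sum_i(\lambda_i-a_i)\qquad(\lambda\in O).
\]
Let $S_O$ be the ring of tuples $(f_\lambda)_{\lambda\in O}$ of polynomials in $z_1,\dots,z_n$ such that
\[
f_\lambda\equiv f_{s_{ij}\lambda}\pmod{z_i-z_j}\qquad\text{whenever }\lambda_i-\lambda_j\in\{1,\dots,m\}.
\]
Let $I_{O,i}\subset S_O$ be the ideal of tuples such that $f_\lambda=0$ whenever the integer $\lambda_i-a_i$ is nonnegative.

\begin{Theorem}\label{thm:hilb}
For every $a\in\C^n$ and every $\hbar$ admissible for $a$, including $\hbar=0$, the Hilbert series of $Q_{m,\hbar}(a)$ is
\[
\sum_O v^{d(O)}\dim_\C\frac{S_O}{(z_1,\dots,z_n)S_O+I_{O,1}+\dots+I_{O,n}}.
\]
\end{Theorem}

\begin{proof}
Let $E_O\subset E$ be the subspace of elements with exponents in $O$. The generators~\eqref{eq:rel} show that $\cR=\bigoplus_O\cR_O$, where $\cR_O=\cR\cap E_O$. If $G\in E_O$ represents an element of $\cH$, then $X^{-a}\Psi_\hbar G$ is homogeneous of degree $d(O)$. Let $E^i\subset E$ be the subspace of elements whose exponents all satisfy $\lambda_i-a_i\ge0$.

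By Theorem~\ref{thm:main}, it suffices to prove the following two statements.
\begin{itemize}
\item[(a)] The element $X^{-a}\Psi_\hbar G$ involves no negative power of $X_i$ if and only if $G\in E^i+\cR$.
\item[(b)] The space $E_O/\cR_O$ is the graded dual of $S_O$. In it, the common kernel of $N_1,\dots,N_n$ is the annihilator of $(z_1,\dots,z_n)S_O$, and the image of $E^i\cap E_O$ is the annihilator of $I_{O,i}$.
\end{itemize}
Indeed, the condition in (a) can be tested on each class separately. So (a) and (b) identify $Q_{m,\hbar}(a)$ with the direct sum of the duals of the quotients in the statement.

In (a), the ``if'' part holds because $\Pi\subset\R^n_{\ge0}$. For the converse we may assume $G\notin\cR$. Take $\omega$ very close to $-e_i$, so that $(\rho_\omega)_i=0$. We can also arrange that, within the finitely many classes containing exponents of $G$, a point with smaller $i$-th coordinate is larger for $\omega$. Replace $G$ by a congruent reduced element, as in the proof of Theorem~\ref{thm:main}, and let $\lambda=\tp_\omega G$. Then $\lambda$ has the least $i$-th coordinate among the exponents of $G$. By~\eqref{eq:top}, $\lambda+\rho_\omega$ is an exponent of $\Psi_\hbar G$. Hence $\lambda_i-a_i\ge0$, and so $G\in E^i$.

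For (b), pair $\C[z]^O$ with $E_O$ by
\[
\Big\langle(f_\lambda),\sum_\lambda p_\lambda X^\lambda\Big\rangle=\sum_{\lambda\in O}\big(f_\lambda(\partial)p_\lambda\big)(0).
\]
We grade both spaces by the degrees of the $f_\lambda$ and $p_\lambda$. The pairing is then perfect in each degree, and all subspaces involved are graded. The annihilator of $\ker(\partial_i-\partial_j)$ in $\C[z]$ is the ideal $(z_i-z_j)$. So the annihilator of $\cR_O$ is $S_O$. The operator $N_i$ is the transpose of multiplication by $z_i$, and the annihilator of $E^i\cap E_O$ in $S_O$ is $I_{O,i}$. This proves (b).
\end{proof}

\begin{Example}
Let $n=2$ and $a=(b,0)$, where $b$ is an integer with $0\le b\le m$. Consider the class of $(\lambda_1,\lambda_2)$ with $\lambda_1\ge\lambda_2$. Its term in Theorem~\ref{thm:hilb} is $v^{\lambda_1+\lambda_2+m-b}$ times the number of the following conditions that hold:
\begin{itemize}
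\item $\lambda_1\ge b$ and $\lambda_1-\lambda_2\le m$;
\item $\lambda_2\ge b$ and $\lambda_1>\lambda_2$;
\item $\lambda_2\ge0$ and $\lambda_1-\lambda_2>m$.
\end{itemize}
The sum is $(v^b+v^{2m+1-b})/\big((1-v)(1-v^2)\big)$, in agreement with~\cite{RX}.
\end{Example}

\begin{Remark}
Let $a\in\Z^n$, and let $O$ be the class of a point with $\lambda_1>\dots>\lambda_n$. Then $S_O$ is the Goresky--Kottwitz--MacPherson presentation of the equivariant cohomology of a regular semisimple Hessenberg variety, with Hessenberg function $h(i)=\max\{j\mid\lambda_i-\lambda_j\le m\}$; see~\cite{Tym}. The corresponding summand of $\cH$ is thus the homology of this variety. We do not know a closed expression for the dimensions in Theorem~\ref{thm:hilb}. We also leave open whether $Q_m(a)$ and $Q_{m,\hbar}(a)$ have the same graded Betti numbers, since $\Theta_\hbar$ is only asserted to be $\C$-linear.
\end{Remark}

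\end{document}
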